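\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Pairs of primes and sets with no $3$ on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the points $\bigl(\frac{1}{pq},\frac{\log q-\log p}{q-p}\bigr)$, where $p<q$ are primes. Among any $n$ of them there are at least $n/2$ with no three on a line, but every coloring of the whole set with finitely many colors has a monochromatic collinear triple. This gives a simpler proof of a theorem of Putterman, Sawhney, and Valiant. The collinear triples are determined by unique factorization, with no generic choices and no case analysis.
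\end{abstract}

\maketitle

\section{Introduction}

\begin{theorem}\label{thm:main}
The set
\[
A=\left\{\left(\frac{1}{pq},\ \frac{\log q-\log p}{q-p}\right) : p<q \text{ primes}\right\}\subseteq\mathbb{R}^2
\]
is infinite and satisfies the following.
\begin{itemize}
\item Every $n$-point set $P\subseteq A$ contains a set $P'$ of at least $n/2$ points with no collinear triple.
\item Whenever $A=A_1\cup\cdots\cup A_m$ with $m$ finite, some $A_i$ contains a collinear triple.
\end{itemize}
\end{theorem}

The existence of a set with these two properties is the main result of Putterman, Sawhney, and Valiant \cite{PSV}, and it answers a question of Erd\H{o}s, Ne\v{s}et\v{r}il, and R\"odl \cite{Er}. By an observation of R\"odl reported in \cite{PSV}, it also follows by generic projection from a theorem of Reiher, R\"odl, and Sales \cite[Theorem~1.7]{RRS}, whose proof uses the partite construction.\footnote{A Google DeepMind prover also found an independent formal solution, with a construction similar to that of \cite{PSV}; see \cite{Bl}. This attribution is from memory.}

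The overall plan here is that of \cite{PSV}: represent the edges of an infinite complete graph by points so that the collinear triples are exactly the triangles, and then use large bipartite subgraphs and Ramsey's theorem. The work lies in excluding all other collinear triples. In \cite{PSV} this is done by choosing algebraically independent parameters, listing the four three-edge graphs other than the triangle, and finding a nonzero term in a determinant for each. The new idea in this note is to keep the first coordinates rational and distinct. Collinearity is then a \emph{linear} relation over $\mathbb{Q}$ among the second coordinates, and a prime that appears only once cannot cancel from it. This one observation replaces both the algebraic independence and the four cases.

The two constructions have the same pattern of collinear triples. Hence the finitary bound noted in \cite{PSV}, that $k$ points with the first property may need $\Omega(\log k/\log\log k)$ parts, is also attained by subsets of $A$. Other problems of Pisier type, which compare coloring with density in this way, are treated in \cite{NRS,RRS}.

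\subsection{Comment on use of AI}
The argument below was found and written up by an AI model, starting from \cite{PSV}.

\section{Proof of Theorem~\ref{thm:main}}

Let $K$ be the complete graph whose vertices are the primes. To the edge $\{p,q\}$ assign the point
\[
P_{p,q}=P_{q,p}=\left(\frac{1}{pq},\ \frac{\log q-\log p}{q-p}\right).
\]
Unique factorization gives two facts. First, different edges have different first coordinates, so $A$ is infinite and may be identified with the edge set of $K$. Second, the logarithms of the primes are linearly independent over $\mathbb{Q}$.\footnote{After clearing denominators, a relation $\sum_p c_p\log p=0$ reads $\prod_p p^{c_p}=1$ with integer exponents, so every $c_p$ is zero.}

\begin{claim}\label{claim:triangle}
Three distinct points of $A$ are collinear if and only if they form a triangle in $K$.
\end{claim}

\begin{proof}
Let $p<q<r$ be primes. Since $(q-p)P_{p,q}=\bigl(\frac1p-\frac1q,\ \log q-\log p\bigr)$, telescoping gives
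\[
(q-p)P_{p,q}+(r-q)P_{q,r}=(r-p)P_{p,r}.
\]
Thus $P_{p,r}$ is a weighted average of $P_{p,q}$ and $P_{q,r}$, and the three points are collinear.

Conversely, let $(x_1,y_1),(x_2,y_2),(x_3,y_3)$ be distinct collinear points of $A$. Equating slopes gives
\[
(x_2-x_3)y_1+(x_3-x_1)y_2+(x_1-x_2)y_3=0.
\]
The $x_i$ are distinct rationals, so each summand is a nonzero rational multiple of $\log q-\log p$, where $\{p,q\}$ is the corresponding edge. By linear independence, no prime lies in exactly one of the three edges. Their six endpoints therefore consist of at most three different primes, and so the edges form a triangle.
\end{proof}

\begin{remark}
The vector $(1,P_{p,q})$ is the direction of a chord of the curve $(t,-1/t,\log t)$, and the points of \cite{PSV} arise in the same way from $(t,t^2,t^3)$. The first half of the proof is thus the classical fact behind the Desargues configuration: the three sides of a triangle in space meet the plane at infinity in collinear points.
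\end{remark}

The two properties now follow as in \cite{PSV}; we include the standard graph arguments in full. For the first, let $P\subseteq A$ have $n$ points. Toss a fair coin for each prime involved, and let $P'$ consist of the edges of $P$ whose endpoints receive different outcomes. The expected size of $P'$ is $n/2$, so $|P'|\geqslant n/2$ for some result of the tosses. The graph $P'$ is bipartite and so has no triangle. By Claim~\ref{claim:triangle}, it has no collinear triple.

For the second, color each edge of $K$ by the index of a set $A_i$ containing it. Choose an infinite set $V$ of primes whose edges use as few colors as possible, and fix $p\in V$. Some infinite set $W\subseteq V\setminus\{p\}$ is joined to $p$ in a single color $i$. By minimality, every color used inside $V$ is also used inside $W$, so some edge $\{q,r\}\subseteq W$ has color $i$. The points $P_{p,q}$, $P_{p,r}$, $P_{q,r}$ all lie in $A_i$, and they are collinear by Claim~\ref{claim:triangle}. \qed

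\end{document}
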